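\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}_p}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Wp}{W^{(n,p)}}
\newcommand{\Wpb}{\mathscr{W}^{(n,p)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Sharp large deviations via log-concavity]{Sharp large deviations for random projections of $\ell_p^n$ spheres and balls via log-concavity}
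\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao and Ramanan obtained quenched sharp large deviation estimates for projections of $\ell_p^n$ spheres and balls onto a random direction, by Fourier inversion and multi-dimensional Laplace asymptotics. A short proof is given here that uses neither. It covers every $p\in(1,\infty)$, every positive level at which the rate function is finite, and arbitrary dependence between the directions in different dimensions. Up to an explicit factor, the volume of a cap of the $\ell_p^n$ ball equals a single value of a log-concave probability density on the plane, and log-concavity allows that value to be read off from the ordinary central limit theorem. The estimate for spheres then follows by comparing difference quotients. The argument also corrects two constants in the prefactor as originally stated.
\end{abstract}

\setcounter{tocdepth}{1}
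\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}

Most one-dimensional projections of a high-dimensional isotropic convex body are nearly Gaussian \cite{Kla07}, so it is natural to look in the tails for features that tell such bodies apart. For $\ell_p^n$ balls, Gantert, Kim and Ramanan \cite{GKR17} found the exponential decay rate of these tails for almost every sequence of directions. Liao and Ramanan \cite{LR24} went on to estimate the tail probabilities up to a factor $1+o(1)$, as Bahadur and Ranga Rao \cite{BR60} had done for i.i.d.\ sums, and Bovier and Mayer \cite{BM15} for sums with i.i.d.\ weights. The geometric problem is harder because neither the summands nor the weights are independent. Related sharp asymptotics are known for $q$-norms on $\ell_p^n$ balls \cite{Kau21} and for volumes of Orlicz balls \cite{BW21,KP21}.

To our knowledge, the argument in \cite{LR24} is the only one available for projections. It writes the tail event as the event that a two-dimensional empirical mean lies in a curved domain. The density of this mean is approximated by Fourier inversion, which calls for integrability and decay estimates on tilted characteristic functions. The approximation is then integrated by a generalized Laplace method involving Weingarten maps. This in turn requires a deviation bound for the weights that is uniform over a class of functions, while the large deviation principle of \cite{GKR17} controls the rest of the domain. Balls need a further, three-dimensional, Laplace integral.

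\subsection{Discussion of results}

We prove both parts of the main theorem of Liao and Ramanan \cite[Theorem 2.5]{LR24}, along with its counterpart for balls \cite[Theorem 2.11]{LR24}, without any of these steps. Two constants in the original statements have to be changed. They are identified in Remark \ref{rem-correct}, and Appendix \ref{app-const} shows that the statements fail without the changes. The hypotheses and the precision are those of \cite{LR24}.

The proof rests on three observations.
\begin{enumerate}
\item A cap of the ball is cut out by two convex constraints. If we tilt the measure and add an exponential slack variable to each constraint, the volume of the cap becomes an explicit multiple of one value of a log-concave density on $\R^2$. No integral is left to estimate.
\item For log-concave densities, the central limit theorem implies the local one.
\item The cone measure of a spherical cap is a derivative of the volume of the solid cap, and this volume is convex in the variable of differentiation. Its asymptotics may therefore be differentiated.
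\end{enumerate}
Apart from elementary calculus, convexity and probability, we use only the Brunn--Minkowski inequality, Lyapunov's central limit theorem and Stirling's formula. No result of \cite{GKR17} or \cite{LR24} is assumed.

Several of the ingredients have precedents. The two-dimensional statistic and the family of tilted measures come from \cite{GKR17,LR24}, and our Lemma \ref{lem-fluct} is a condensed form of the Taylor argument for \cite[Lemma 4.4]{LR24}. An exponential slack variable for the constraint defining the ball appears in the representation of Barthe, Gu\'edon, Mendelson and Naor \cite{BGMN05}. Barthe and Wolff \cite{BW21} use an auxiliary exponential variable in a Fourier argument for Orlicz balls, and also take ratios of volumes at nearby levels. Barvinok and Hartigan \cite{BH10} write the volume of a polytope as a value of a tilted density. Log-concavity is used to bound such a value by Barvinok and Rudelson \cite{BRu21}, and by Sadok \cite{Sad26} in finding exponential rates for intrinsic volumes of Orlicz balls. Observation (2) is known: see Bender \cite{Ben73} for sequences, and \cite[Proposition 2]{CS10} and \cite{SHD11} for densities. We include a short proof of the case we need. The contribution of this article is to combine (1)--(3) into a proof of the sharp quenched estimates.

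\subsection{Outline of the paper}

Section \ref{sec-res} states the results and derives the exact identities on which the proof is based. Section \ref{sec-weights} treats the weights. The theorems are proved in Section \ref{sec-proof}, given a density estimate that is established in Section \ref{sec-dens}. Appendix \ref{app-max} shows that the tilting parameter exists, and Appendix \ref{app-const} evaluates the constants.

\subsection{Notation and definitions}

We write $\|\cdot\|_p$ for the $\ell_p$ norm on $\R^n$ and $\|\cdot\|$ for the Euclidean norm. The unit $\ell_p^n$ ball has volume
\[
\omega_n=\frac{(2\Gamma(1+1/p))^n}{\Gamma(1+n/p)},
\]
and the cone measure of a Borel subset $A$ of its boundary is $\vol([0,1]A)/\omega_n$. Throughout, $Z,Z_1,Z_2,\ldots$ are independent standard Gaussian variables. The symbol $\Rightarrow$ denotes convergence in distribution, $o_\PP$ refers to convergence in probability, and $x_n\sim y_n$ means $x_n/y_n\to1$. Let $\FF$ be the class of smooth functions $F:\R\to\R$ such that $F$ and each of its derivatives grow at most polynomially.

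A function $g:\R^2\to[0,\infty)$ is \emph{log-concave} if $g((1-\tau)x+\tau x')\ge g(x)^{1-\tau}g(x')^\tau$ for all $x,x'$ and all $\tau\in(0,1)$. The two classical theorems we need are used in the following forms.
\begin{itemize}
\item \emph{Brunn--Minkowski.} If $A,B\subset\R^n$ are bounded convex sets and $\tau\in(0,1)$, then $\vol((1-\tau)A+\tau B)\ge\vol(A)^{1-\tau}\vol(B)^\tau$.
\item \emph{Lyapunov.} For each $n$, let $\zeta_{n,1},\ldots,\zeta_{n,n}$ be independent random vectors in $\R^2$. If $\frac1n\sum_j\mathrm{Cov}(\zeta_{n,j})\to\Sigma$ and $\frac1n\sum_j\E\|\zeta_{n,j}\|^3$ is bounded, then $n^{-1/2}\sum_j(\zeta_{n,j}-\E\zeta_{n,j})\Rightarrow N(0,\Sigma)$.
\end{itemize}

\section{Statement of main results}\label{sec-res}

Fix $p\in(1,\infty)$. Let $X^{(n,p)}$ have the cone measure on the unit $\ell_p^n$ sphere, and let $\mathscr{X}^{(n,p)}$ be uniform on the unit $\ell_p^n$ ball. Independently of these, let $\Theta=(\Theta^n)_{n\in\N}$ be a sequence in which $\Theta^n$ is uniform on the Euclidean unit sphere of $\R^n$. Nothing else is assumed about the law $\sigma$ of $\Theta$. We write $\PP_\theta$ for probability given $\Theta=\theta$, and study the projections
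\[
\Wp:=n^{1/p-1/2}\ip{X^{(n,p)}}{\Theta^n},\qquad
\Wpb:=n^{1/p-1/2}\ip{\mathscr{X}^{(n,p)}}{\Theta^n}.
\]

\subsection{Preliminary notation}

Let $\gamma_p(dy):=z_p^{-1}e^{-|y|^p/p}\,dy$, where $z_p:=2p^{1/p}\Gamma(1+1/p)$. For $\eta\in\R^2$, set
\[
\Lambda(\eta):=\log\int_\R e^{\eta_1y+\eta_2|y|^p}\gamma_p(dy),\qquad
\Psi(\eta):=\E\,\Lambda(Z\eta_1,\eta_2).
\]
Since $\gamma_p$ is symmetric and $\cosh\ge1$, both functions are even in $\eta_1$ and are bounded below by
\begin{equation}\label{eq-lower}
\Lambda(0,\eta_2)=-\tfrac1p\log(1-p\eta_2),
\end{equation}
which is read as $+\infty$ when $\eta_2\ge1/p$. On $\DD:=\R\times(-\infty,1/p)$ both are finite and smooth, by Lemma \ref{lem-growth} below. For $\eta\in\DD$, define the tilted probability measure
\[
\nu_\eta(dy):=e^{\eta_1y+\eta_2|y|^p-\Lambda(\eta)}\gamma_p(dy).
\]
With $a^*:=(a,1)$, the rate function is
\begin{equation}\label{eq-rate}
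\II(a):=\sup_{\eta\in\R^2}\{\ip{\eta}{a^*}-\Psi(\eta)\}.
\end{equation}
The next lemma, proved in Appendix \ref{app-max}, ensures that the quantities in the theorems are defined.

\begin{lemma}\label{lem-max}
Let $a>0$ and $\II(a)<\infty$. The supremum in \eqref{eq-rate} is attained at a unique point $\lambda=(\lambda_1,\lambda_2)\in\DD$. Moreover, $\nabla\Psi(\lambda)=a^*$, $\lambda_1>0$, and $\HH:=\hess\Psi(\lambda)$ is positive definite.
\end{lemma}

The direction enters through the empirical averages
\[
L^n_\theta(F):=\frac1n\sum_{j=1}^nF(\sqrt n\theta^n_j),\qquad
\Psi^n_\theta(\eta):=\frac1n\sum_{j=1}^n\Lambda(\sqrt n\theta^n_j\eta_1,\eta_2),
\]
and through the fluctuations
\begin{equation}\label{eq-Rc}
R^n_a(\theta^n):=\sqrt n\,\big(\Psi^n_\theta(\lambda)-\Psi(\lambda)\big),\qquad
c^n_a(\theta^n):=\sqrt n\,\big(\nabla\Psi^n_\theta(\lambda)-\nabla\Psi(\lambda)\big).
\end{equation}
Thus $R^n_a$ and the two coordinates of $c^n_a$ are equal to $\sqrt n(L^n_\theta(F)-\E F(Z))$, with $F$ given respectively by
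\[
\ell_a(x):=\Lambda(x\lambda_1,\lambda_2),\qquad
\ell_{a,1}(x):=x\,\partial_1\Lambda(x\lambda_1,\lambda_2),\qquad
\ell_{a,2}(x):=\partial_2\Lambda(x\lambda_1,\lambda_2).
\]

\subsection{Results for $\ell_p^n$ spheres}

Put $\lambda^\perp:=(-\lambda_2,\lambda_1)$, and define $\xi_a,\kappa_a>0$ by
\begin{equation}\label{eq-xikappa}
\xi_a^2:=\ip{\HH\lambda}{\lambda},\qquad
\kappa_a^2:=1-\frac{p(p-1)a\,\|\lambda\|^3}{\ip{\HH^{-1}\lambda^\perp}{\lambda^\perp}\,(a^2+p^2)^{3/2}}.
\end{equation}
We keep these constants for ease of comparison with \cite{LR24}. Only their product matters, and it has a simpler form, derived in Appendix \ref{app-const}.

\begin{lemma}\label{lem-const}
The expression for $\kappa_a^2$ in \eqref{eq-xikappa} is positive, and
\[
\kappa_a\xi_a=\lambda_1\sqrt{\det\HH/p},\qquad 1-p\lambda_2=1+a\lambda_1.
\]
\end{lemma}

\begin{theorem}\label{thm-sphere}
Let $p\in(1,\infty)$, and let $a>0$ satisfy $\II(a)<\infty$.
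\begin{enumerate}[label=(\roman*)]
\item For $\sigma$-a.e.\ $\theta$,
\begin{equation}\label{eq-main}
\PP_\theta\big(\Wp>a\big)=\frac{C^n_a(\theta^n)}{\kappa_a\xi_a\sqrt{2\pi n}}\,
e^{-n\II(a)+\sqrt nR^n_a(\theta^n)}\,(1+o(1)),
\end{equation}
where
\begin{equation}\label{eq-C}
C^n_a(\theta^n):=\exp\Big(-\tfrac12\big\|\HH^{-1/2}c^n_a(\theta^n)\big\|^2\Big).
\end{equation}
\item There are random variables $r_n,s_n,t_{n,1},t_{n,2}$, $n\in\N$, on a common probability space such that
\[
\big(R^n_a(\Theta^n),c^n_a(\Theta^n)\big)\overset{(d)}{=}
\Big(r_n+\frac{s_n}{\sqrt n}+o_\PP(n^{-1/2}),\ (t_{n,1},t_{n,2})+o_\PP(1)\Big),
\]
and $(r_n,s_n,t_{n,1},t_{n,2})$ converges in distribution to
\[
\Big(\mathfrak A-\tfrac12\E[Z\ell_a'(Z)]\mathfrak D,\ \
\tfrac18\E[Z^2\ell_a''(Z)]\mathfrak D^2,\ \
\mathfrak E-\tfrac12\E[Z\ell_{a,1}'(Z)]\mathfrak D,\ \
\mathfrak G-\tfrac12\E[Z\ell_{a,2}'(Z)]\mathfrak D\Big).
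\]
Here $(\mathfrak A,\mathfrak D,\mathfrak E,\mathfrak G)$ is a centered Gaussian vector with the same covariance matrix as $(\ell_a(Z),Z^2,\ell_{a,1}(Z),\ell_{a,2}(Z))$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-correct}
Theorem \ref{thm-sphere} differs from \cite[Theorem 2.5]{LR24} in two places. There, the exponent in \eqref{eq-C} has coefficient $+1$ instead of $-\frac12$, and $\xi_a^2$ carries an additional factor $\det\HH$. Both changes are necessary; see Remark \ref{rem-false}. All our references to statements in \cite{LR24} are to the arXiv version.
\end{remark}

\subsection{Results for $\ell_p^n$ balls}

\begin{theorem}\label{thm-ball}
Under the hypotheses of Theorem \ref{thm-sphere}, for $\sigma$-a.e.\ $\theta$,
\begin{equation}\label{eq-main-b}
\PP_\theta\big(\Wpb>a\big)=\frac{C^n_a(\theta^n)}{(1+a\lambda_1)\,\kappa_a\xi_a\sqrt{2\pi n}}\,
e^{-n\II(a)+\sqrt nR^n_a(\theta^n)}\,(1+o(1)).
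\end{equation}
\end{theorem}

\subsection{Reformulation in terms of caps and outline of the proof}\label{subs-reform}

Fix $n$ and $\theta$, and let $u:=\sqrt n\theta^n$. For $x\in\R^2$, consider the cap
\[
K(x):=\{y\in\R^n:\ \ip uy>x_1,\ \|y\|_p^p<x_2\},\qquad V_n(x):=\vol K(x).
\]
By the definition of the cone measure, integration in polar coordinates $y=w^{1/p}X^{(n,p)}$ gives, for $r>0$,
\begin{equation}\label{eq-polar}
V_n(na,r)=\int_0^r\varphi_n(w)\,dw,\qquad
\varphi_n(w):=\frac np\,\omega_n\,w^{n/p-1}\,\PP_\theta\big((w/n)^{1/p}\,\Wp>a\big).
\end{equation}
Since $a>0$, the function $\varphi_n$ is nondecreasing when $n\ge p$. The two probabilities of interest are
\begin{equation}\label{eq-tails}
\PP_\theta\big(\Wpb>a\big)=\frac{V_n(na,n)}{\omega_nn^{n/p}},\qquad
\PP_\theta\big(\Wp>a\big)=\frac{p\,\varphi_n(n)}{\omega_nn^{n/p}}.
\end{equation}
The following identity is the heart of the proof.

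\begin{lemma}\label{lem-identity}
Let $\eta\in\DD$ with $\eta_1>0$, and put $b:=1/p-\eta_2$. Let $Y_1,\ldots,Y_n,E_1,E_2$ be independent, where $Y_j$ has law $\nu_{(u_j\eta_1,\eta_2)}$ and $E_1,E_2$ are exponential with mean one. Then
\begin{equation}\label{eq-S}
S:=\sum_{j=1}^n\big(u_jY_j,|Y_j|^p\big)+\Big(-\frac{E_1}{\eta_1},\frac{E_2}{b}\Big)
\end{equation}
has the density
\begin{equation}\label{eq-identity}
h(x):=\eta_1b\,z_p^{-n}\,e^{\eta_1x_1-bx_2-n\Psi^n_\theta(\eta)}\,V_n(x),\qquad x\in\R^2,
\end{equation}
and $h$ is log-concave.
\end{lemma}

\begin{proof}
The vector $Y=(Y_1,\ldots,Y_n)$ has density $z_p^{-n}\exp(\eta_1\ip uy-b\|y\|_p^p-n\Psi^n_\theta(\eta))$. Given $Y=y$, the density of $S$ at $x$ is
\[
\eta_1b\,\exp\big(-\eta_1(\ip uy-x_1)-b(x_2-\|y\|_p^p)\big)\,1_{K(x)}(y).
\]
In the product of the two, $y$ cancels from the exponent, and integrating over $y$ gives \eqref{eq-identity}. Since $\|\cdot\|_p^p$ is convex, $(1-\tau)K(x)+\tau K(x')\subset K((1-\tau)x+\tau x')$ for $\tau\in(0,1)$. By the Brunn--Minkowski inequality, $V_n$ is log-concave, and hence so is $h$.
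\end{proof}

We will choose $\eta$ so that the mean of $S$ is within $o(\sqrt n)$ of $(na,n)$. The central limit theorem and log-concavity then give the asymptotics of $h$, and so of $V_n$, at bounded distance from that point. By \eqref{eq-tails}, this settles the case of balls. The monotonicity of $\varphi_n$ then settles the case of spheres.

\section{Asymptotics for the weights}\label{sec-weights}

Write $A_n(F):=\frac1n\sum_{j=1}^nF(Z_j)$ and $\rho_n:=A_n(x^2)^{-1/2}$. By rotation invariance, for each $n$,
\begin{equation}\label{eq-gauss}
\sqrt n\,\Theta^n\overset{(d)}{=}\rho_n\,(Z_1,\ldots,Z_n).
\end{equation}
Given $F\in\FF$, fix a polynomial $P$ such that $|x^kF^{(k)}(\rho x)|\le P(x)$ for all $x\in\R$, $\rho\in[0,2]$ and $k\in\{1,3\}$.

\begin{lemma}\label{lem-weights}
If $F\in\FF$, then $L^n_\theta(F)=\E F(Z)+O(n^{-2/5})$ for $\sigma$-a.e.\ $\theta$.
\end{lemma}

\begin{proof}
For $G\in\FF$ we have $\E(A_n(G)-\E G(Z))^{20}=O(n^{-10})$, because only terms with at most ten distinct indices survive when the power is expanded. By Markov's inequality, $|A_n(G)-\E G(Z)|\le n^{-2/5}$ outside an event of probability $O(n^{-2})$. Suppose that this bound holds for $G=F$, $G=P$ and $G=x^2$, and that $n$ is large. Then $|\rho_n-1|\le n^{-2/5}$, and the mean value theorem gives
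\[
\Big|\frac1n\sum_{j=1}^nF(\rho_nZ_j)-\E F(Z)\Big|\le|\rho_n-1|A_n(P)+n^{-2/5}\le Cn^{-2/5},
\]
where $C:=\E P(Z)+2$. By \eqref{eq-gauss}, the set of $\theta$ with $|L^n_\theta(F)-\E F(Z)|>Cn^{-2/5}$ has $\sigma$-measure $O(n^{-2})$. The Borel--Cantelli lemma, which needs no assumption on the dependence between different $n$, completes the proof.
\end{proof}

For the fluctuations, put $G_n(F):=\sqrt n(A_n(F)-\E F(Z))$, $D_n:=G_n(x^2)$ and $\delta_n:=\sqrt n(\rho_n-1)$, and define
\[
\hat r_n(F):=G_n(F)+\delta_nA_n(xF'),\qquad \hat s_n(F):=\tfrac12\delta_n^2A_n(x^2F'').
\]

\begin{lemma}\label{lem-fluct}
If $F\in\FF$, then
\begin{gather}
\sqrt n\Big(\frac1n\sum_{j=1}^nF(\rho_nZ_j)-\E F(Z)\Big)=\hat r_n(F)+\frac{\hat s_n(F)}{\sqrt n}+o_\PP(n^{-1/2}),\label{eq-fl1}\\
\hat r_n(F)=G_n(F)-\tfrac12\E[ZF'(Z)]D_n+o_\PP(1),\qquad
\hat s_n(F)=\tfrac18\E[Z^2F''(Z)]D_n^2+o_\PP(1).\label{eq-fl2}
\end{gather}
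\end{lemma}

\begin{proof}
The sequence $(D_n)$ is tight and $\rho_n=(1+D_n/\sqrt n)^{-1/2}$, so $\delta_n=-D_n/2+o_\PP(1)$. With the law of large numbers, this gives \eqref{eq-fl2}. Equation \eqref{eq-fl1} is Taylor's formula in $\rho_n$ about $1$. When $\rho_n\le2$, its remainder is at most $|\delta_n|^3A_n(P)/(6n)$ in absolute value.
\end{proof}

\section{Proof of the sharp large deviation estimates}\label{sec-proof}

\subsection{Bounds on the logarithmic moment generating function}

\begin{lemma}\label{lem-growth}
Let $B\subset\DD$ be compact. Each absolute moment of $\nu_{(x\eta_1,\eta_2)}$, and each partial derivative of order $\ge0$ of $(x,\eta)\mapsto\Lambda(x\eta_1,\eta_2)$, is bounded in absolute value on $\R\times B$ by $C(1+x^{2m})$, for some $C<\infty$ and $m\in\N$. Consequently, $\Psi$ is smooth on $\DD$ and may be differentiated under the expectation.
\end{lemma}

\begin{proof}
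Let $b:=1/p-\eta_2$ range over a compact subset of $(0,\infty)$, and let $\eta_1\in\R$. If $|y|\ge T:=(2|\eta_1|/b)^{1/(p-1)}$, then $\eta_1y-b|y|^p\le-b|y|^p/2$. Also, $\int e^{\eta_1y-b|y|^p}dy\ge\int e^{-b|y|^p}dy$ by symmetry. Hence, for $k\ge0$,
\[
\int|y|^k\,\nu_\eta(dy)\le T^k+\frac{\int|y|^ke^{-b|y|^p/2}\,dy}{\int e^{-b|y|^p}\,dy},
\]
which grows polynomially in $|\eta_1|$, uniformly in $b$. The derivatives of $\Lambda$ of positive order are joint cumulants of $(y,|y|^p)$ under $\nu_\eta$. They are polynomials in the joint moments, so they grow polynomially as well. So does $\Lambda$, by \eqref{eq-lower} and integration of $\partial_1\Lambda$. The chain rule and dominated convergence finish the proof.
\end{proof}

\subsection{Choice of the tilt and the density estimate}

From now on, fix $a>0$ with $\II(a)<\infty$. By Lemma \ref{lem-growth}, the $\eta$-derivatives of $\Lambda(x\eta_1,\eta_2)$ at $\eta=\lambda$ belong to $\FF$ as functions of $x$. Lemma \ref{lem-weights} therefore shows that $\sigma$-a.e.\ $\theta$ satisfies
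\begin{equation}\label{eq-good}
\begin{gathered}
\nabla\Psi^n_\theta(\lambda)=a^*+O(n^{-2/5}),\qquad
\hess\Psi^n_\theta(\lambda)=\HH+O(n^{-2/5}),\\
\sup_nL^n_\theta(x^{2m})<\infty\quad\text{for all }m\in\N.
\end{gathered}
\end{equation}
Fix such a $\theta$. No other property of the directions is needed for \eqref{eq-main} and \eqref{eq-main-b}. As the tilt, we take one Newton step from $\lambda$ towards a solution of $\nabla\Psi^n_\theta=a^*$:
\[
\lambda^n:=\lambda+d_n,\qquad d_n:=-n^{-1/2}\HH^{-1}c^n_a(\theta^n).
\]

\begin{lemma}\label{lem-tilt}
As $n\to\infty$, we have $\lambda^n\to\lambda$, $\hess\Psi^n_\theta(\lambda^n)\to\HH$, $\nabla\Psi^n_\theta(\lambda^n)=a^*+o(n^{-1/2})$, and
\begin{equation}\label{eq-exponent}
e^{n(\Psi^n_\theta(\lambda^n)-\ip{\lambda^n}{a^*})}\sim C^n_a(\theta^n)\,e^{-n\II(a)+\sqrt nR^n_a(\theta^n)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-Rc}, $\nabla\Psi^n_\theta(\lambda)=a^*-\HH d_n$, so $d_n=O(n^{-2/5})$. By Lemma \ref{lem-growth} and \eqref{eq-good}, the third derivatives of $\Psi^n_\theta$ are bounded near $\lambda$, uniformly in $n$. Thus $\hess\Psi^n_\theta=\HH+O(n^{-2/5})$ uniformly on the segment from $\lambda$ to $\lambda^n$, and Taylor's formula gives
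\begin{align*}
\nabla\Psi^n_\theta(\lambda^n)&=a^*+O(n^{-4/5}),\\
\Psi^n_\theta(\lambda^n)-\ip{\lambda^n}{a^*}&=\Psi^n_\theta(\lambda)-\ip{\lambda}{a^*}-\tfrac12\ip{\HH d_n}{d_n}+O(n^{-6/5}).
\end{align*}
Finally, $\Psi^n_\theta(\lambda)-\ip\lambda{a^*}=-\II(a)+n^{-1/2}R^n_a(\theta^n)$ and $n\ip{\HH d_n}{d_n}=\|\HH^{-1/2}c^n_a(\theta^n)\|^2$.
\end{proof}

Set $\beta:=1/p-\lambda_2$ and $\beta_n:=1/p-\lambda^n_2$. For large $n$, both $\lambda^n_1$ and $\beta_n$ are positive, so Lemma \ref{lem-identity} applies with $\eta=\lambda^n$. Let $S_n$ and $h_n$ be the corresponding vector \eqref{eq-S} and density \eqref{eq-identity}. The following estimate is proved in Section \ref{sec-dens}.

\begin{proposition}\label{prop-dens}
For each fixed $t\in\R$,
\[
\lim_{n\to\infty}n\,h_n(na,n+t)=\frac1{2\pi\sqrt{\det\HH}}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm-ball} and Theorem \ref{thm-sphere}(i)}\

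\smallskip
\noindent{\bf Step 1: Balls.} By \eqref{eq-tails}, and \eqref{eq-identity} at $x=(na,n)$,
\[
\PP_\theta\big(\Wpb>a\big)=\frac{z_p^n\,e^{n/p}}{\omega_n\,n^{n/p}}\cdot\frac{h_n(na,n)}{\lambda^n_1\beta_n}\cdot e^{n(\Psi^n_\theta(\lambda^n)-\ip{\lambda^n}{a^*})}.
\]
The first factor equals $\Gamma(1+n/p)(pe/n)^{n/p}$, which is asymptotic to $\sqrt{2\pi n/p}$ by Stirling's formula. By Proposition \ref{prop-dens} and Lemma \ref{lem-const}, the product of the first two factors is then asymptotic to
\[
\frac1{p\beta\,\lambda_1\sqrt{\det\HH/p}\,\sqrt{2\pi n}}=\frac1{(1+a\lambda_1)\,\kappa_a\xi_a\sqrt{2\pi n}}.
\]
The third factor is given by \eqref{eq-exponent}. This proves \eqref{eq-main-b}.

\smallskip
\noindent{\bf Step 2: Spheres.} By \eqref{eq-identity} and Proposition \ref{prop-dens}, for each $t\in\R$,
\[
\frac{V_n(na,n+t)}{V_n(na,n)}=e^{\beta_nt}\,\frac{h_n(na,n+t)}{h_n(na,n)}\longrightarrow e^{\beta t}.
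\]
Since $\varphi_n$ is nondecreasing, \eqref{eq-polar} shows that for $t>0$ and large $n$,
\[
\frac{V_n(na,n)-V_n(na,n-t)}t\le\varphi_n(n)\le\frac{V_n(na,n+t)-V_n(na,n)}t.
\]
Divide by $V_n(na,n)$. As $n\to\infty$, the outer terms tend to $(1-e^{-\beta t})/t$ and $(e^{\beta t}-1)/t$. Letting $t\downarrow0$ and using \eqref{eq-tails}, we obtain
\[
\frac{\PP_\theta(\Wp>a)}{\PP_\theta(\Wpb>a)}=\frac{p\,\varphi_n(n)}{V_n(na,n)}\longrightarrow p\beta=1+a\lambda_1.
\]
Together with \eqref{eq-main-b}, this proves \eqref{eq-main}.\qed

\subsection{Proof of Theorem \ref{thm-sphere}(ii)}

By Lemma \ref{lem-growth}, the functions $\ell_a$, $\ell_{a,1}$ and $\ell_{a,2}$ belong to $\FF$. Take $r_n:=\hat r_n(\ell_a)$, $s_n:=\hat s_n(\ell_a)$ and $t_{n,i}:=\hat r_n(\ell_{a,i})$. The identity in distribution follows from \eqref{eq-gauss} and \eqref{eq-fl1}, since the sequences $\hat s_n(\ell_{a,i})$ are tight. The central limit theorem for i.i.d.\ vectors gives
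\[
\big(G_n(\ell_a),D_n,G_n(\ell_{a,1}),G_n(\ell_{a,2})\big)\Rightarrow(\mathfrak A,\mathfrak D,\mathfrak E,\mathfrak G),
\]
and the stated limit follows from \eqref{eq-fl2} and the continuous mapping theorem.\qed

\section{The density estimate}\label{sec-dens}

\subsection{Weak limits of log-concave densities}

\begin{lemma}\label{lem-local}
Let $g_n$ be log-concave probability densities on $\R^2$ whose laws converge weakly to a law with a continuous density $g$, where $g(0)>0$. If $x_n\to0$, then $g_n(x_n)\to g(0)$.
\end{lemma}

\begin{proof}
Replacing $g_n$ by $g_n(x_n+\cdot)$, we may assume that $x_n=0$. Fix $\varepsilon\in(0,g(0))$, and choose $\delta>0$ such that $|g-g(0)|<\varepsilon$ on $[-2\delta,2\delta]^2$. Consider the central square $Q:=[-\delta/2,\delta/2]^2$ and the four corner squares $(\pm J)\times(\pm J)$, where $J:=(\delta,2\delta)$. By weak convergence, for large $n$ the average of $g_n$ over each of these five squares is within $\varepsilon$ of $g(0)$.

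Let $x\in[-\delta,\delta]^2$. The set $\{g_n>g_n(x)\}$ is convex and does not contain $x$. Hence $g_n\le g_n(x)$ on a half-plane $\{y:\ip w{y-x}>0\}$ with $w\ne0$. This half-plane contains a corner square, namely one whose signs agree with those of the nonzero coordinates of $w$. Averaging over that square gives
\[
g_n(x)\ge g(0)-\varepsilon,\qquad x\in[-\delta,\delta]^2.
\]
For $x\in Q$, log-concavity now yields $g_n(x)\ge\sqrt{g_n(0)g_n(2x)}\ge\sqrt{g_n(0)(g(0)-\varepsilon)}$. Averaging over $Q$, we conclude that for large $n$,
\[
g(0)-\varepsilon\le g_n(0)\le\frac{(g(0)+\varepsilon)^2}{g(0)-\varepsilon}.
\]
Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop-dens}}

Let $\zeta_{n,j}:=(u_jY_j,|Y_j|^p)$ be the independent summands in \eqref{eq-S}, with $\eta=\lambda^n$. Differentiating $\Lambda$ shows that
\[
\frac1n\sum_{j=1}^n\E\zeta_{n,j}=\nabla\Psi^n_\theta(\lambda^n),\qquad
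\frac1n\sum_{j=1}^n\mathrm{Cov}(\zeta_{n,j})=\hess\Psi^n_\theta(\lambda^n).
\]
By Lemma \ref{lem-tilt}, these equal $a^*+o(n^{-1/2})$ and $\HH+o(1)$, respectively. By Lemma \ref{lem-growth} and \eqref{eq-good}, $\frac1n\sum_j\E\|\zeta_{n,j}\|^3$ is bounded. The exponential term in \eqref{eq-S} is tight, since $\lambda^n_1\to\lambda_1>0$ and $\beta_n\to\beta>0$. Lyapunov's theorem therefore gives
\[
n^{-1/2}(S_n-na^*)\Rightarrow N(0,\HH).
\]
The vector on the left has the density $g_n(x):=n\,h_n(na^*+\sqrt n\,x)$, which is log-concave by Lemma \ref{lem-identity}. Apply Lemma \ref{lem-local} with $x_n:=(0,t/\sqrt n)$.\qed

\appendix

\section{The maximizer in the rate function}\label{app-max}

The following is a version of the usual argument for the existence of maximum likelihood estimates in exponential families; compare \cite[Chapter 9]{BN78}.

\begin{proof}[Proof of Lemma \ref{lem-max}]
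For $v\in\R^2\setminus\{0\}$ and $x\ne0$, let $q_x(y):=v_1xy+v_2|y|^p$. This function is strictly convex, strictly concave or strictly monotone, so it takes each value at most twice. It follows that, for $\eta\in\DD$,
\[
\ip{\hess\Psi(\eta)v}{v}=\E\,\mathrm{Var}_{\nu_{(Z\eta_1,\eta_2)}}(q_Z)>0.
\]
Thus $f(\eta):=\ip\eta{a^*}-\Psi(\eta)$ is strictly concave on $\DD$. The set $\{f\ge0\}\subset\DD$ is convex and contains $0$. It is closed in $\R^2$ because of the lower bound \eqref{eq-lower}.

Suppose that this set is unbounded. Then it contains a ray $\{\tau v:\tau\ge0\}$ with $v\ne0$. As $\tau\uparrow\infty$, the quantity $\tau^{-1}\Lambda(\tau xv_1,\tau v_2)=\log\|e^{q_x}\|_{L^\tau(\gamma_p)}$ increases to $M(x):=\sup_yq_x(y)\ge0$. Since $f(\tau v)\ge0$, monotone convergence gives $\E M(Z)\le\ip v{a^*}<\infty$. Therefore
\[
f(\tau v)\ge\tau\E M(Z)-\Psi(\tau v)=\E\Big[-\log\int_\R e^{-\tau(M(Z)-q_Z(y))}\gamma_p(dy)\Big].
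\]
Almost surely, $q_Z(y)<M(Z)$ for all but at most two $y$. So the right-hand side increases to $\infty$ with $\tau$, which contradicts $\II(a)<\infty$.

Hence $\{f\ge0\}$ is compact, and $f$ has a unique maximizer $\lambda\in\DD$, at which $\nabla\Psi(\lambda)=a^*$. Since $\Psi$ is even and convex in $\eta_1$ and $\partial_1\Psi(\lambda)=a>0$, we have $\lambda_1>0$.
\end{proof}

\begin{remark}
In \cite{GKR17} the rate function is written as $\inf_{\tau>0}\Psi^*(\tau a,\tau^p)$, where $\Psi^*$ is the Legendre transform of $\Psi$. The substitution $y\mapsto\tau y$ in the integral defining $\Lambda$ gives $\Psi^*(\tau a,\tau^p)=\Psi^*(a,1)+(\tau^p-1)/p-\log\tau$. This is smallest at $\tau=1$, so the two definitions agree, as observed in \cite[Lemma 2.2]{LR24}.
\end{remark}

\section{The constants in the prefactor}\label{app-const}

\begin{proof}[Proof of Lemma \ref{lem-const}]
For $\eta\in\DD$, the derivative of $y\mapsto y\,e^{\eta_1y+(\eta_2-1/p)|y|^p}$ integrates to zero. This says that $(1-p\eta_2)\partial_2\Lambda(\eta)=1+\eta_1\partial_1\Lambda(\eta)$. Replacing $\eta_1$ by $Z\eta_1$ and taking expectations, we get
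\[
(1-p\eta_2)\,\partial_2\Psi(\eta)=1+\eta_1\,\partial_1\Psi(\eta).
\]
At $\eta=\lambda$, this identity and its gradient read
\[
1-p\lambda_2=1+a\lambda_1,\qquad \HH\binom{-\lambda_1}{1+a\lambda_1}=\binom ap.
\]
The first equation gives $\lambda^\perp=(\lambda_1/p)(a,p)$, and so $\|\lambda\|=(\lambda_1/p)\sqrt{a^2+p^2}$. The second gives
\begin{equation}\label{eq-N}
N:=\ip{\HH^{-1}(a,p)}{(a,p)}=p+(p-1)a\lambda_1.
\end{equation}
Thus $\ip{\HH^{-1}\lambda^\perp}{\lambda^\perp}=(\lambda_1/p)^2N$. From \eqref{eq-xikappa} and the formula for the inverse of a $2\times2$ matrix,
\[
\kappa_a^2=1-\frac{(p-1)a\lambda_1}N=\frac pN,\qquad
\xi_a^2=\ip{\HH^{-1}\lambda^\perp}{\lambda^\perp}\det\HH=\frac{\lambda_1^2N}{p^2}\det\HH.
\]
Multiplying the two completes the proof.
\end{proof}

\begin{remark}\label{rem-false}
We check that the two changes listed in Remark \ref{rem-correct} are needed.

(a) Let $p=2$, $a\in(0,1)$ and $v:=1-a^2$. Then
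\[
\Psi^n_\theta(\eta)=\Psi(\eta)=-\frac12\log(1-2\eta_2)+\frac{\eta_1^2}{2(1-2\eta_2)}.
\]
So $R^n_a$ and $c^n_a$ vanish, $\lambda_1=a/v$, $\det\HH=2v^3$ and $\II(a)=-\frac12\log v$. By Lemma \ref{lem-const}, $\kappa_a\xi_a=a\sqrt v$, and \eqref{eq-main} agrees with the direct computation
\[
\PP_\theta\big(W^{(n,2)}>a\big)=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n-1)/2)}\int_a^1(1-x^2)^{(n-3)/2}dx\sim\frac{v^{n/2}}{a\sqrt v\,\sqrt{2\pi n}}.
\]
An additional factor $\det\HH$ in $\xi_a^2$ would divide the answer by $\sqrt{2v^3}$. By \eqref{eq-N}, the squared constant for balls in \cite[Theorem 2.11]{LR24} contains the same additional factor.

(b) The coefficient in \eqref{eq-C} corresponds to the Gaussian integral at the end of \cite[Section 7.4]{LR24}, whose value is
\[
\int_{\R^2}e^{i\ip tc-\frac12\ip{\HH t}t}\,dt=\frac{2\pi}{\sqrt{\det\HH}}\,e^{-\frac12\|\HH^{-1/2}c\|^2}.
\]
For $p\ne2$, the discrepancy cannot be absorbed into $1+o(1)$. Indeed, the ratio of the formula in \cite{LR24} to the one in \eqref{eq-main} is $(\det\HH)^{-1/2}\exp(\frac32\|\HH^{-1/2}c^n_a\|^2)$. By Theorem \ref{thm-sphere}(ii), this has a nonconstant limit in distribution unless the Gaussian limit of $c^n_a(\Theta^n)$ vanishes. In that case $\ell_{a,1}(x)-kx^2$ is constant for some $k$, and the constant is $\ell_{a,1}(0)=0$. Then $\Lambda(\cdot,\lambda_2)$ is quadratic, so $\nu_{(0,\lambda_2)}$ is Gaussian, which forces $p=2$.
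\end{remark}

\begin{thebibliography}{99}

\bibitem{BR60} R.~R. Bahadur and R.~Ranga Rao, \emph{On deviations of the sample mean}, Ann. Math. Statist. \textbf{31} (1960), 1015--1027.

\bibitem{BN78} O.~Barndorff-Nielsen, \emph{Information and Exponential Families in Statistical Theory}, Wiley, 1978.

\bibitem{BGMN05} F.~Barthe, O.~Gu\'edon, S.~Mendelson and A.~Naor, \emph{A probabilistic approach to the geometry of the $\ell_p^n$-ball}, Ann. Probab. \textbf{33} (2005), 480--513.

\bibitem{BW21} F.~Barthe and P.~Wolff, \emph{Volume properties of high-dimensional Orlicz balls}, arXiv:2106.01675.

\bibitem{BH10} A.~Barvinok and J.~A. Hartigan, \emph{Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes}, Adv. in Appl. Math. \textbf{45} (2010), 252--289.

\bibitem{BRu21} A.~Barvinok and M.~Rudelson, \emph{A quick estimate for the volume of a polyhedron}, arXiv:2112.06322.

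\bibitem{Ben73} E.~A. Bender, \emph{Central and local limit theorems applied to asymptotic enumeration}, J. Combin. Theory Ser. A \textbf{15} (1973), 91--111.

\bibitem{BM15} A.~Bovier and H.~Mayer, \emph{A conditional strong large deviation result and a functional central limit theorem for the rate function}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{12} (2015), 533--550.

\bibitem{CS10} M.~Cule and R.~Samworth, \emph{Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density}, Electron. J. Stat. \textbf{4} (2010), 254--270.

\bibitem{GKR17} N.~Gantert, S.~S. Kim and K.~Ramanan, \emph{Large deviations for random projections of $\ell^p$ balls}, Ann. Probab. \textbf{45} (2017), 4419--4476.

\bibitem{KP21} Z.~Kabluchko and J.~Prochno, \emph{The maximum entropy principle and volumetric properties of Orlicz balls}, arXiv:2007.05247.

\bibitem{Kau21} T.~Kaufmann, \emph{Sharp asymptotics for $q$-norms of random vectors in high-dimensional $\ell_p^n$-balls}, arXiv:2102.13513.

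\bibitem{Kla07} B.~Klartag, \emph{A central limit theorem for convex sets}, Invent. Math. \textbf{168} (2007), 91--131.

\bibitem{LR24} Y.-T. Liao and K.~Ramanan, \emph{Geometric sharp large deviations for random projections of $\ell_p^n$ spheres and balls}, Electron. J. Probab. \textbf{29} (2024), 1--56; arXiv:2001.04053.

\bibitem{Sad26} M.~Sadok, \emph{Exponential profiles for the intrinsic volumes of Orlicz balls}, arXiv:2610.16904.

\bibitem{SHD11} D.~Schuhmacher, A.~H\"usler and L.~D\"umbgen, \emph{Multivariate log-concave distributions as a nearly parametric model}, arXiv:0907.0250.

\end{thebibliography}

\end{document}
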